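\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,total={160mm,250mm}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ic}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\bi}{\mathfrak i}
\newcommand{\bj}{\mathfrak j}
\newcommand{\bk}{\mathfrak k}
\newcommand{\bl}{\mathfrak l}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P_\gamma}
\newcommand{\EE}{\mathbb E_\gamma}
\newcommand{\Pg}{\mathbf P_\gamma}
\newcommand{\Eg}{\mathbf E_\gamma}
\newcommand{\bfn}{\mathbf n}
\newcommand{\cC}{\mathcal C}
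\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}

\title[Short proofs for the dynamical bead model]
{Existence and diffusivity of the dynamical bead model: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cannizzaro, Giles and Toninelli recently constructed a reversible system of
interlaced reflecting Brownian motions on $\bbZ\times\bbR$, the \emph{dynamical
bead model}, and computed its diffusivity matrix. We give short proofs of both
theorems. Time reversal controls the displacement of the beads and leads to one
locality estimate. Applied to two boxes, this estimate yields the infinite-volume
process, with a stretched exponential rate of approximation. Applied to one box
seen from a slowly moving frame, it yields the diffusivity.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the $(2+1)$-dimensional interface dynamics introduced by
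Cannizzaro, Giles and Toninelli \cite{CGT}, whose reversible measures are
Boutillier's bead measures $\Pg$, $\gamma\in(-1,1)$ \cite{Bou}. The two main
theorems of \cite{CGT} say that the dynamics exists in infinite volume and that its
diffusivity is an explicit matrix, constant in time. Our purpose is to prove them
more simply. We first describe the model and the earlier ideas on which the proofs
rest. Precise statements are in Section~\ref{sec:model}.

\subsubsection*{The dynamical bead model.}
A bead has a label $\bi=(\bl,\bk)$, with $\bl\in\bbZ$ and $\bk\in\bbZ+\bl/2$, and
sits at the point $(\bl,y(\bi))$ of $\bbZ\times\bbR$. Write $\bi\prec\bj$ if
$\bj-\bi=(\pm1,\frac12)$, and call two such beads \emph{neighbours}. The beads are
interlaced if
\begin{equation}\label{eq:interlace}
y(\bi)\le y(\bj)\qquad\text{whenever }\bi\prec\bj .
\end{equation}
They are driven by independent standard Brownian motions $W(\bi)$, and neighbours
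push each other apart on contact:
\begin{equation}\label{eq:SDE}
\dd Y_t(\bi)=\dd W_t(\bi)+\frac12\sum_{\bj:\,\bj\prec\bi}\dd L_t(\bj,\bi)
-\frac12\sum_{\bj:\,\bi\prec\bj}\dd L_t(\bi,\bj),
\end{equation}
where $L(\bi,\bj)$ is the local time at zero of the gap $Y(\bj)-Y(\bi)$.

\subsubsection*{Hard balls, time reversal and linear response.}
Infinite systems of Brownian hard balls were constructed by Tanemura \cite{Tane},
and the method was developed further in \cite{FRT,FR,FZ}. One shows that, over a
short time, no particle moves far and there is no long chain of almost touching
particles. The system then breaks into finite clusters. The bound on displacements
comes from the forward--backward decomposition of Lyons and Zheng \cite{LZ}; see
for instance \cite[Appendix~A.4]{FZ}. Our construction is an adaptation of this
method to beads.

The computation of the diffusivity uses three familiar principles. First, in a
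reversible system the displacement is odd under time reversal and the integrated
force is even, so the two are orthogonal \cite{DFGW,Sp91}; see \cite{LMF} for a
recent discussion for Brownian particles. Second, Girsanov's formula expresses the
response to a small drift as a covariance, as in proofs of the Einstein relation
\cite{LR,GMP}. Third, a translation invariant interaction does not affect the
response of Brownian particles to a common drift, so their mobility is that of free
particles \cite{Sp91}. Other interface models with an explicit mobility are
discussed in \cite{Sp93,LT}.

\subsubsection*{Our results.}
Theorem~\ref{thm:exist} below is \cite[Theorem~2.9]{CGT}, in the detailed form of
\cite[Corollary~4.2]{CGT}, with the error $e^{-c(\log R)^2}$ improved to a stretched
exponential. Theorem~\ref{thm:GK} is \cite[Theorem~2.13]{CGT}. The proofs in
\cite{CGT} are the only earlier ones we know of, and ours differ from them in three
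ways.
\begin{enumerate}[leftmargin=2em]
\item In \cite{CGT}, the displacement of a bead is bounded through a comparison
theorem and a representation of the dynamics by rewired Brownian paths. Here the
bound follows from the identity \eqref{eq:LZ}.
\item We compare two dynamics by an induction on shrinking boxes, measuring
distances between positions and not between labels. This removes the infection
process, the annulus dynamics, and the large deviation and gap asymptotics for the
sine process.
\item In \cite{CGT}, the diffusivity is split into a static and a dynamic term,
each needing its own analysis. We compute it in one step at fixed time, by applying
the same locality estimate in a moving frame.
\end{enumerate}
From \cite{CGT} we keep the truncated dynamics, the definition of the diffusivity
through the current, the first moment bound on chains combined with a fine time
mesh, the conditional centring of the current, and the idea of adding a common
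drift. Whatever we need of these is proved here. Apart from textbook stochastic
calculus, we quote only the basic properties of $\Pg$, and the existence and
reversibility of reflecting Brownian motion in a bounded convex set.

\subsection{Notation}
We equip $F_\infty=\bbZ\times\bbR$ with the sup norm $|x|$ and with the product
$\dd x$ of counting and Lebesgue measure. The measure of a set $\Lambda$ is
$|\Lambda|$, and $F_r=\{x:|x|\le r\}$. A \emph{box} is a set
$\{\bl_-,\dots,\bl_+\}\times[z_-,z_+]$ with $z_-<z_+$; the heights $z_\pm$ are its
\emph{walls}. Throughout, $\gamma\in(-1,1)$ and the time horizon $T>0$ are fixed
but arbitrary. Constants $C$, those implicit in $O(\cdot)$, and the meaning of
``$r$ large'' in probability estimates depend on $\gamma$ and $T$ only.

\section{The model and main results}\label{sec:model}

\subsection{Interlaced configurations and their height}
Let $Q_\infty$ be the set of labels. Let $\overline D_\infty$ be the set of
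$y\in\bbR^{Q_\infty}$ that satisfy \eqref{eq:interlace} and
$y(\bl,\bk)\to\pm\infty$ as $\bk\to\pm\infty$, and let $D_\infty$ be the subset
where all inequalities in \eqref{eq:interlace} are strict. A configuration
$y\in D_\infty$ can be recovered from the point measure
$\omega=\sum_{(\bl,\bk)}\delta_{(\bl,y(\bl,\bk))}$ up to a common integer shift of
$\bk$. For the initial condition $y_0$ we fix the shift by
$y_0(0,-1)<0\le y_0(0,0)$.

The \emph{height} at $x=(\bl,z)$ and the height pinned at $x_0$ are
\[
h(y,x)=\min\{\bk:y(\bl,\bk)>z\},\qquad h^{x_0}(\omega,x)=h(y,x)-h(y,x_0).
\]
The latter does not depend on the shift of labels. The height changes by
$\pm\frac12$ between adjacent lines and by $1$ across a bead, so
$|h^{x_0}(\omega,x)|\le r+\omega(F_r)$ for $x,x_0\in F_r$.

As in \cite{CGT}, the local time at zero of a non-negative continuous
semimartingale $G$ is normalised to be
\begin{equation}\label{eq:loctime}
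\int_0^t\ic\{G_s=0\}\,\dd G_s
=\lim_{\epsilon\downarrow0}\frac1{2\epsilon}\int_0^t\ic\{G_s<\epsilon\}\,
\dd\langle G\rangle_s .
\end{equation}
The equality holds almost surely for all $t$, by Tanaka's formula and the
occupation times formula \cite[Chapter~VI, \S1]{RY}.

\subsection{The bead measures}
We use the following properties of $\Pg$ \cite[Theorems~1 and~2]{Bou}.
\begin{enumerate}[label=(P\arabic*),leftmargin=3em]
\item\label{P1} It is a translation invariant law on strictly interlaced point
measures $\omega$, with density $1/\pi$.
\item\label{P2} Given the beads outside a box, those inside are uniformly
distributed subject to interlacement.
\item\label{P3} Its correlation functions are
$\rho_n(x_1,\dots,x_n)=\det(K_\gamma(x_i-x_j))_{i,j\le n}$, with $K_\gamma$ bounded.
\end{enumerate}
Boundedness can be read off the formula for the kernel.\footnote{Up to sign,
$2\pi K_\gamma(\bl,z)$ is the integral of
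$e^{-iz\varphi}(\gamma+i\varphi\sqrt{1-\gamma^2})^{\bl}$ over $|\varphi|\le1$ if
$\bl\ge0$, and over $|\varphi|>1$ if $\bl<0$. For $\bl\ge0$ the integrand has
modulus at most $1$, and for $\bl\le-2$ at most $C\varphi^{-2}$. For $\bl=-1$ the
improper integral is a multiple of
$\int_1^\infty\varphi^{-1}\sin(z\varphi)\,\dd\varphi$, which is bounded in $z$,
plus $O(1)$.}
Hence $\rho_n\le K_0^n\,n!$ for some $K_0\ge1$. For $r\ge1$ we have
$|F_r|\le6r^2$, so with $\lambda=1/(12K_0r^2)$,
\begin{equation}\label{eq:moments}
\Eg\,e^{\lambda\omega(F_r)/2}\le\Eg(1+\lambda)^{\omega(F_r)}
=\sum_{n\ge0}\frac{\lambda^n}{n!}\int_{F_r^n}\rho_n\le2 .
\end{equation}
In particular $\|\omega(F_r)\|_4\le Cr^2$.

\subsection{Main results}
Under $\PP$, the initial configuration $\omega$ (equivalently $y_0$) has law $\Pg$
and $W$ is independent of it. For a box $\Lambda$, let $Y^\Lambda$ be the
\emph{truncated dynamics}, in which the beads outside $\Lambda$ are frozen and the
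others are confined to $\Lambda$; see Section~\ref{sec:trunc}. All these processes
use the same $y_0$ and $W$.

\begin{definition}
Two $\overline D_\infty$-valued processes \emph{agree on} $F\subset F_\infty$ if
every bead that visits $F$ during $[0,T]$, in either process, has the same path on
$[0,T]$ in both. This is an equivalence relation.
\end{definition}

\begin{theorem}\label{thm:exist}
Almost surely, for every $\bi$ and $T$, the path $(Y^{F_R}_t(\bi))_{t\le T}$ is the
same for all large $R\in\bbN$. The limit $Y$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item For $\Pg$-almost every $y_0$, it is a $\overline D_\infty$-valued strong
solution of \eqref{eq:SDE} started at $y_0$.
\item The point measures $\eta_t$ of $Y_t$ form a stationary reversible process
with marginal $\Pg$, whose law is invariant under translations of $F_\infty$.
\item For all $x_0\in F_\infty$ and $R\in\bbN$, the processes $Y$ and
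$Y^{x_0+F_R}$ agree on $x_0+F_{R/2}$ with probability at least $1-Ce^{-R^{1/6}}$.
\end{enumerate}
\end{theorem}

By (iii) and Borel--Cantelli, $\eta$ is the local limit of the truncated dynamics
wherever the boxes are centred. This is the sense in which it is unique, here as in
\cite[Corollary~4.2]{CGT}.

The second theorem concerns the space-time correlations of the slope. Let
$\nabla_1$ and $\nabla_1^-$ be the forward and backward differences in $\bl$, and
let $\nabla_2=\nabla_2^-=\partial_z$. The expression
\begin{equation}\label{eq:Sformal}
S_{t,ij}(x)=\EE\big[(\nabla_ih(\eta_t,x)-\nabla_ih(\eta_0,x))\,
\nabla_jh(\eta_0,0)\big]
\end{equation}
is a distribution, which we define exactly as in \cite[Definition~5.5]{CGT} (see
also Remark~\ref{rem:S}). The \emph{current} through $x=(\bl,z)$ is
\begin{equation}\label{eq:J}
J_t(x)=h(Y_0,x)-h(Y_t,x)
=\sum_{\bk}\big(\ic\{Y_t(\bl,\bk)>z\}-\ic\{Y_0(\bl,\bk)>z\}\big).
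\end{equation}
For smooth $f$ that grows at most polynomially together with its derivatives, set
\begin{equation}\label{eq:u}
u_t(x)=\lim_{|x_0|\to\infty}\EE\big[J_t(0)\,h^{x_0}(\eta_0,x)\big],\qquad
S_{t,ij}[f]=\int\nabla_j\nabla_i^-f(x)\,u_t(-x)\,\dd x .
\end{equation}
The \emph{diffusivity matrix} is
\begin{equation}\label{eq:D}
D_{IJ}(t)=\frac1t\sum_{i,j=1}^2a(\gamma)_{ij}\,S_{t,ij}[x_Ix_J],\qquad
a(\gamma)=\pi\begin{pmatrix}
1/(1-\gamma^2)&\gamma/\sqrt{1-\gamma^2}\\ \gamma/\sqrt{1-\gamma^2}&1
\end{pmatrix}.
\end{equation}

\begin{theorem}\label{thm:GK}
For $0<t\le T$, the limit $u_t$ exists and satisfies
\[
u_t(x)=\tfrac12\EE[J_t(0)J_t(x)],\qquad |u_t(x)|\le Ce^{-|x|^{1/7}},\qquad
\int u_t(x)\,\dd x=\frac t{2\pi}.
\]
Consequently $D(t)$ is well defined, and $D(t)=a(\gamma)/\pi$ for every $t>0$.
\end{theorem}

\subsection*{Organization of the paper}
Section~\ref{sec:finite} treats the dynamics in a box. Section~\ref{sec:infinite}
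contains the locality estimate and the proof of Theorem~\ref{thm:exist}, and
Section~\ref{sec:GK} the proof of Theorem~\ref{thm:GK}. A classical statement on
reflecting Brownian motion is proved in Appendix~\ref{app}.

\section{The finite-volume dynamics}\label{sec:finite}

\subsection{Reflection in a polyhedron}
Let $\cD=\{y\in\bbR^d:g_H(y)\ge0\text{ for all }H\in\cH\}$, where the
\emph{constraints} $g_H(y)=\bfn_H\cdot y-b_H$ are finitely many distinct affine
functions and the $\bfn_H$ are Euclidean unit vectors. A continuous path $y$ in
$\cD$ solves the \emph{Skorokhod problem} driven by a continuous path $w$ if
\begin{equation}\label{eq:Sk}
y_t=y_0+w_t-w_0+\sum_{H\in\cH}\bfn_H\,\ell^H_t ,
\end{equation}
where each $\ell^H$ is continuous, non-decreasing, starts at $0$, and grows only
when $g_H(y_t)=0$. The path $y$ is determined by $\cD$, $y_0$ and $w$, because two
solutions satisfy
\begin{equation}\label{eq:unique}
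(y-y')\cdot\dd(y-y')=-\sum_H\big(g_H(y')\,\dd\ell^H+g_H(y)\,\dd{\ell'}^H\big)\le0 .
\end{equation}
If $\cD$ is bounded with non-empty interior, a solution exists for all $y_0\in\cD$
and all $w$, and it is a continuous, non-anticipating function of them
\cite[Theorem~2.1]{Tana}. (The reflection term of \cite{Tana} has the form
\eqref{eq:Sk}, since an inward normal at $y$ is a non-negative combination of the
$\bfn_H$ with $g_H(y)=0$.) The next statement is proved in Appendix~\ref{app}.

\begin{proposition}\label{prp:RBM}
Let $\cD$ be bounded with non-empty interior. Let $Y$ solve \eqref{eq:Sk}, started
uniformly in $\cD$ and driven by an independent Brownian motion $W$. Then $Y$ is
stationary and reversible, and almost surely, for all $H$ and $t$,
\begin{equation}\label{eq:occ}
\ell^H_t=\lim_{\epsilon\downarrow0}\frac1{2\epsilon}
\int_0^t\ic\{g_H(Y_s)<\epsilon\}\,\dd s .
\end{equation}
\end{proposition}

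Formula \eqref{eq:occ} shows that the reflection term $A_t=Y_t-Y_0-W_t$ is a
function of the path $(Y_s)_{s\le t}$ that \emph{does not change when this path is
run backwards}. We will use this twice.

\subsection{The truncated dynamics}\label{sec:trunc}
Fix a box $\Lambda$. The beads that start in $\Lambda$ are \emph{active}, and
$Q_\Lambda$ is the set of their labels. The others are \emph{frozen}. Let
$\cD_\Lambda\subset\bbR^{Q_\Lambda}$ be the set of placements of the active beads
in $\Lambda$ which, together with the frozen beads, satisfy \eqref{eq:interlace}.
This is a bounded polyhedron, and almost surely the initial placement is an
interior point. In the process $Y^\Lambda$ the frozen beads stay put, while the
active ones solve the Skorokhod problem in $\cD_\Lambda$ driven by
$(W(\bi))_{\bi\in Q_\Lambda}$. At any time, a bead is active if and only if it lies
in $\Lambda$. We write $\eta^\Lambda_t$ for the point measure of $Y^\Lambda_t$.

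It is convenient to regard the Brownian motions as independent marks carried by the
points of $\omega$. The marked configuration is translation invariant in law. The
motion of the active beads depends only on the marked points within distance $1$ of
$\Lambda$. Indeed, \eqref{eq:interlace} says that beads on adjacent lines keep
their order, and a frozen bead whose height is beyond the walls imposes no
restriction.

Let $\cG_\Lambda$ be the $\sigma$-algebra generated by the marked points outside
$\Lambda$. The labels of these points can be read, up to the common shift, by going
around $\Lambda$. So $\cD_\Lambda$ is $\cG_\Lambda$-measurable, if we index the
active beads by their line and their rank in $\Lambda$. By \ref{P2}, \emph{given
$\cG_\Lambda$ the active beads form the process of Proposition~\ref{prp:RBM}}. In
particular, $\eta^\Lambda$ is stationary and reversible with marginal $\Pg$.

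\begin{lemma}\label{lem:move}
For every box $\Lambda$, every $t\ge0$ and all $\delta,\varepsilon>0$,
\[
\PP\Big(\sup_{s\le\delta}|Y^\Lambda_{t+s}(\bi)-Y^\Lambda_t(\bi)|>\varepsilon
\text{ for some }\bi\Big)\le\frac4\pi|\Lambda|\,e^{-\varepsilon^2/(2\delta)} .
\]
\end{lemma}

\begin{proof}
Condition on $\cG_\Lambda$ and write $Y=Y_0+W+A$ for the active beads. By
stationarity we may take $t=0$. The path $(Y_{\delta-s})_{s\le\delta}$ has the law
of $(Y_s)_{s\le\delta}$, and by \eqref{eq:occ} its reflection term at time $s$ is
$A_\delta-A_{\delta-s}$. Hence
$\hat W_s=Y_{\delta-s}-Y_\delta-(A_\delta-A_{\delta-s})$ is a Brownian motion on
$[0,\delta]$. Eliminating $A$ gives the Lyons--Zheng identity
\begin{equation}\label{eq:LZ}
Y_s-Y_0=\tfrac12W_s+\tfrac12\big(\hat W_{\delta-s}-\hat W_\delta\big).
\end{equation}
The displacement of a bead is thus the average of two Brownian motions. Each leaves
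$[-\varepsilon,\varepsilon]$ by time $\delta$ with probability at most
$2e^{-\varepsilon^2/(2\delta)}$. Sum over the active beads, whose mean number is
$|\Lambda|/\pi$.
\end{proof}

\subsection{Adding a small drift}
Let $Y^{\Lambda,v}$ be the truncated dynamics driven by $W_s(\bi)+vs$ in place of
$W_s(\bi)$. Fix $t\le T$ and put
\begin{equation}\label{eq:Z}
N=\omega(\Lambda),\qquad B=\sum_{\bi\in Q_\Lambda}W_t(\bi),\qquad
Z=e^{vB-v^2tN/2}.
\end{equation}
The Cameron--Martin formula, applied given $\omega$, says that
\begin{equation}\label{eq:CM}
\EE[\Phi(Y^{\Lambda,v})]=\EE[\Phi(Y^\Lambda)\,Z]
\end{equation}
for any functional $\Phi$ of the path on $[0,t]$ such that $\Phi(Y^\Lambda)Z$ is
integrable.

\begin{lemma}\label{lem:Z}
If $\Lambda=F_r$, $v=r^{-3}$ and $r$ is large, then $\|Z\|_2\le2$ and
$\|Z-1-vB\|_2\le Cr^{-4}$.
\end{lemma}

\begin{proof}
Given $\omega$, the variable $vB$ is a centred Gaussian with variance
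$\sigma=v^2tN$. Hence $\EE Z^2=\Eg e^\sigma$ and
$\EE(Z-1-vB)^2=\Eg[e^\sigma-1-\sigma]$. Write $\sigma=\theta\xi$, with
$\xi=\lambda N/2$ as in \eqref{eq:moments} and $\theta=24K_0tr^{-4}\le1$. Then
$e^\sigma\le e^\xi$ and $e^\sigma-1-\sigma\le\theta^2e^\xi$, while $\Eg e^\xi\le2$.
\end{proof}

\section{From finite to infinite volume}\label{sec:infinite}

The following locality estimate is the main step. Part (a) says that the dynamics
does not feel a distant change of the box. Part (b) says that, far from the
boundary, a common drift only translates the configuration.

\begin{theorem}\label{thm:local}
Let $r\in\bbN$ and let $(X,X')$ be one of the following pairs:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.5em]
\item $X=Y^\Lambda$ and $X'=Y^{\Lambda'}$, for boxes
$\Lambda,\Lambda'\subset F_{2r}$ with $\Lambda\cap F_r=\Lambda'\cap F_r$;
\item $X=Y^{F_r}$ and $X'_s(\bi)=Y^{F_r,v}_s(\bi)-vs$, with $v=r^{-3}$.
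\end{enumerate}
Then $X$ and $X'$ agree on $F_{r/2}$ with probability at least $1-Ce^{-r^{1/5}}$.
\end{theorem}

We first deduce the existence theorem.

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $E_R$ be the event that $Y^{F_r}$ and $Y^{F_{r+1}}$ agree on $F_{r/2}$ for all
$r\ge R$. By Theorem~\ref{thm:local}(a), $\PP(E_R)\ge1-Ce^{-R^{1/6}}$, so almost
surely some $E_R$ occurs. Each bead starts in $F_{r/2}$ for all large $r$, so its
path on $[0,T]$ is eventually independent of $r$. Letting $T$ run through $\bbN$
defines $Y$. On $E_R$, the process $Y$ agrees with $Y^{F_r}$ on $F_{r/2}$ for every
$r\ge R$. This proves (iii) for $x_0=0$. It also shows that only finitely many
beads visit a bounded set by time $T$, so $Y_t\in\overline D_\infty$. Stationarity
and reversibility pass from $\eta^{F_r}$ to $\eta$.

Next apply Theorem~\ref{thm:local}(a) to $F_R$ and $x_0+F_R$, with
$r=R-\lceil|x_0|\rceil$ and $R>3\lceil|x_0|\rceil$. By Borel--Cantelli,
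$Y^{x_0+F_R}$ has the same limit $Y$. Thus the map from the marked configuration to
$\eta$ commutes almost surely with each translation. This completes (ii) and (iii).

For (i), fix $\bi$. For large $r$, the bead $\bi$ and its four neighbours are
active in $Y^{F_r}$, follow their limiting paths, and do not touch the walls up to
time $T$. The constraint $H$ of a pair $\bj\prec\bj'$ is
$g_H(y)=(y(\bj')-y(\bj))/\sqrt2$. By \eqref{eq:occ}, coordinate $\bi$ of
\eqref{eq:Sk} is therefore \eqref{eq:SDE} with
\[
L_t(\bj,\bj')=\sqrt2\,\ell^H_t
=\lim_{\epsilon\downarrow0}\frac1\epsilon\int_0^t
\ic\{Y_s(\bj')-Y_s(\bj)<\epsilon\}\,\dd s .
\]
By Fubini's theorem, all this holds almost surely for $\Pg$-almost every fixed
$y_0$. For such $y_0$, the limit $Y$ is adapted to the completed filtration of $W$,
and each $Y(\bi)-W(\bi)$ is continuous and locally of finite variation. Each gap is
then a semimartingale with quadratic variation $2t$, and \eqref{eq:loctime}
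identifies $L(\bj,\bj')$ as its local time.
\end{proof}

\begin{remark}
The decay of dynamical correlations stated in \cite[Section~2.3]{CGT} also follows.
Let $|f|,|g|\le1$, with $f$ depending only on the points in $F_{R/2}$ and $g$ only
on those outside $F_R$. Then $|\EE[(f(\eta_t)-f(\eta_0))g(\eta_0)]|\le Ce^{-R^{1/6}}$
for $t\le T$. Indeed, for $\eta^{F_R}$ the expectation vanishes on conditioning on
$\cG_{F_R}$, and (iii) bounds the difference.
\end{remark}

The rest of the section proves Theorem~\ref{thm:local}. We may assume that $r$ is
large.

\subsection{Slow beads and short chains}
Set
\[
n=\lceil r^{3/4}\rceil,\qquad m=\lceil r^{1/5}\rceil,\qquad
\varepsilon=r^{-1/4},\qquad t_k=kT/n,\qquad I_k=[t_k,t_{k+1}].
\]
In a given configuration, call two neighbours \emph{linked} if their heights differ
by at most $2\varepsilon$. Since $2\varepsilon\le1$, linked beads are at distance
$1$. A \emph{cluster} is a connected component of the graph of links.

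\begin{lemma}\label{lem:good}
With probability at least $1-Ce^{-r^{1/5}}$, the following hold for all $0\le k<n$.
\begin{enumerate}[label=\textup{(G\arabic*)},leftmargin=3em]
\item\label{G1} In both $X$ and $X'$, every bead stays within $\varepsilon$ of its
position at time $t_k$ throughout $I_k$.
\item\label{G2} In $X_{t_k}$, no self-avoiding path of $m$ links starts in $F_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the truncated dynamics in a box contained in $F_{2r}$. By
Lemma~\ref{lem:move}, the probability that some bead moves further than
$\varepsilon/2$ from its position at time $t_k$ during some $I_k$ is at most
$p=Cr^3e^{-r^{1/4}/(8T)}$. For $Y^{F_r,v}$ the same event has probability at most
$2\sqrt p$, by \eqref{eq:CM}, Cauchy--Schwarz and Lemma~\ref{lem:Z}. Since
$vT/n\le\varepsilon/2$, this settles \ref{G1}.

A path as in \ref{G2} gives distinct points $x_0,\dots,x_m$ with $x_0\in F_r$ and
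each $x_j-x_{j-1}$ in $\{\pm1\}\times[-2\varepsilon,2\varepsilon]$. The point
measure of $X_{t_k}$ has law $\Pg$, so the mean number of such tuples is at most
\[
|F_r|\,(8\varepsilon)^mK_0^{m+1}(m+1)!
\le Cr^2\big(8K_0\varepsilon(m+1)\big)^m\le Cr^2e^{-2m},
\]
because $\varepsilon m\to0$. A union bound over $k$ finishes the proof.
\end{proof}

\subsection{Induction on shrinking boxes}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We show that \ref{G1} and \ref{G2} imply agreement. Let $r_k=r-k(m+2)$. Since
$nm=O(r^{19/20})$, we have $r_n\ge r/2+2n\varepsilon$. Consider the statements
\begin{enumerate}[leftmargin=3em]
\item[$(\mathrm A_k)$] a bead that is in $F_{r_k}$ at time $t_k$, in either
process, has the same position at that time in both;
\item[$(\mathrm B_k)$] a bead that visits $F_{r_{k+1}}$ during $I_k$, in either
process, has the same path on $I_k$ in both.
\end{enumerate}
Clearly $(\mathrm A_0)$ holds and $(\mathrm B_k)$ implies $(\mathrm A_{k+1})$. By
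\ref{G1}, a bead that visits $F_{r/2}$ in one process stays in
$F_{r/2+2n\varepsilon}\subset F_{r_n}$ in that process during all of $[0,T]$. So
$(\mathrm B_0),\dots,(\mathrm B_{n-1})$ give agreement on $F_{r/2}$, and it remains
to derive $(\mathrm B_k)$ from $(\mathrm A_k)$.

Let $\bi$ be a bead as in $(\mathrm B_k)$. By \ref{G1} and $(\mathrm A_k)$, at time
$t_k$ it lies in $F_{r_{k+1}+1}$ in both processes. Let $\cC$ be its cluster in
$X_{t_k}$. By \ref{G2}, each bead of $\cC$ is joined to $\bi$ by at most $m-1$
links, so $\cC$ is finite and lies in $F_{r_k-2}$. By $(\mathrm A_k)$, the
configurations $X_{t_k}$ and $X'_{t_k}$ coincide, labels included, within distance
$1$ of $\cC$. Hence $\cC$ is a cluster of $X'_{t_k}$ as well. Now \ref{G1} shows
that during $I_k$, in both processes, the beads of $\cC$ stay in $F_{r-1}$ and
touch no neighbour outside $\cC$. The terms of \eqref{eq:Sk} that couple $\cC$ to
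its complement are therefore constant on $I_k$.

In case (a), since $\Lambda\cap F_r=\Lambda'\cap F_r$, the same beads of $\cC$ are
active in $X$ and in $X'$. In both processes these beads solve on $I_k$ the
Skorokhod problem whose constraints are interlacement within $\cC$ and confinement
to $\Lambda\cap F_r$. The starting points and driving paths are the same, so the
solutions coincide by \eqref{eq:unique}.

In case (b), since $vT<1$, the beads of $\cC$ are active and avoid the walls, both
in $Y^{F_r}$ and in $Y^{F_r,v}$. On $I_k$ they solve the Skorokhod problem in the
cone
\[
\{y\in\bbR^{\cC}:y(\bj)\le y(\bj')\text{ for all }\bj\prec\bj'\text{ in }\cC\},
\]
driven by $W_s$ and by $W_s+vs$ respectively. Subtracting $vs$ from every
coordinate does not change the value of any constraint of this cone. So $X'$
restricted to $\cC$ solves the problem driven by $W$, and again \eqref{eq:unique}
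applies. This proves $(\mathrm B_k)$.
\end{proof}

\section{Green--Kubo formula}\label{sec:GK}

We now prove Theorem~\ref{thm:GK}. All identities are derived in a box, and the box
is removed by dominated convergence.

\subsection{The current and the diffusivity}
Fix $0<t\le T$. Let $J^\Lambda(x)$ be the current \eqref{eq:J} of $Y^\Lambda$, and
put $J^{F_\infty}=J_t$. Only beads that visit $x$ contribute to \eqref{eq:J}, so
processes that agree on a set have the same current there. For a box $\Lambda$, the
current vanishes outside $\Lambda$, changes sign when the path on $[0,t]$ is run
backwards, and satisfies
\begin{equation}\label{eq:Jbox}
|J^\Lambda(x)|\le\omega(\Lambda),\qquad \EE[J^\Lambda(x)\mid\cG_\Lambda]=0 .
\end{equation}
The last identity follows from reversibility given $\cG_\Lambda$. For
$R\in\bbN\cup\{\infty\}$, write
\[
J^R=J^{F_R},\qquad c_R(x)=\EE[J^R(0)J^R(x)] .
\]

\begin{proposition}\label{prp:decay}
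For all $x$ and $R\in\bbN\cup\{\infty\}$ we have $\|J^R(x)\|_2\le C$ and
$|c_R(x)|\le Ce^{-|x|^{1/7}}$. Moreover $J^R(x)\to J^\infty(x)$ in $L^2$ as
$R\to\infty$.
\end{proposition}

\begin{proposition}\label{prp:sum}
As $R\to\infty$, we have $\int c_R(x)\,\dd x=t/\pi+O(1/R)$.
\end{proposition}

Before proving these, we conclude.

\begin{proof}[Proof of Theorem~\ref{thm:GK}]
Time reversal of $Y^{F_R}$ flips the sign of $J^R(0)$ and exchanges the initial and
final configurations. Hence, for $R<\infty$,
\[
\EE\big[J^R(0)\,h^{x_0}(\eta_0,x)\big]
=\tfrac12\EE\big[J^R(0)\big(h^{x_0}(\eta_0,x)-h^{x_0}(\eta^{F_R}_t,x)\big)\big]
=\tfrac12\big(c_R(x)-c_R(x_0)\big).
\]
The pinned height is in $L^2$ by \eqref{eq:moments}. Using
Proposition~\ref{prp:decay}, let $R\to\infty$ and then $|x_0|\to\infty$. This gives
$u_t=c_\infty/2$ and the decay of $u_t$. Dominated convergence and
Proposition~\ref{prp:sum} give $\int u_t=t/(2\pi)$. Finally,
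$\nabla_j\nabla_i^-(x_Ix_J)=\delta_{iI}\delta_{jJ}+\delta_{iJ}\delta_{jI}$ and
$a(\gamma)$ is symmetric, so \eqref{eq:u} and \eqref{eq:D} yield
\[
D_{IJ}(t)=\frac{2a(\gamma)_{IJ}}t\int u_t(x)\,\dd x=\frac{a(\gamma)_{IJ}}\pi .
\qedhere
\]
\end{proof}

\begin{remark}\label{rem:S}
To see that \eqref{eq:u} is the meaning of \eqref{eq:Sformal}, take smooth compactly
supported $\varphi,\psi$ and put $f=\int\varphi(x'+\cdot)\psi(x')\,\dd x'$.
Integration by parts, translation invariance and $\int\nabla_j^-\psi=0$ give
\begin{multline*}
\EE\Big[\int\varphi\,\big(\nabla_ih(\eta_t)-\nabla_ih(\eta_0)\big)
\int\psi\,\nabla_jh(\eta_0)\Big]\\
=-\iint\nabla_i^-\varphi(x)\,\nabla_j^-\psi(x')\,u_t(x'-x)\,\dd x\,\dd x'
=S_{t,ij}[f].
\end{multline*}
\end{remark}

\subsection{Decay of the current covariance}

\begin{proof}[Proof of Proposition~\ref{prp:decay}]
We may assume $x\in F_R$. For $r\in\bbN$ consider the box
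$\Lambda(x,r)=F_R\cap(x+F_r)$. The currents $J^{\Lambda(x,r)}(x)$ and
$J^{\Lambda(x,r+1)}(x)$ are bounded by $\omega(x+F_{2r})$. By
Theorem~\ref{thm:local}(a), translated by $x$, they differ with probability at most
$Ce^{-r^{1/5}}$. By H\"older's inequality, their distance in $L^2$ is at most
$Cr^2e^{-r^{1/5}/4}$. Almost surely $J^{\Lambda(x,r)}(x)=J^R(x)$ for all large $r$;
for $R=\infty$ this follows from Theorem~\ref{thm:exist}(iii). Summing the
increments, we obtain
\begin{equation}\label{eq:approx}
\big\|J^{\Lambda(x,r)}(x)\big\|_2\le C,\qquad
\big\|J^R(x)-J^{\Lambda(x,r)}(x)\big\|_2\le Ce^{-r^{1/6}} .
\end{equation}
This bounds $\|J^R(x)\|_2$. It also gives the convergence in $L^2$, because
$\Lambda(x,r)=x+F_r$ for all $R\ge|x|+r$, including $R=\infty$.

For the decay, let $|x|\ge6$ and $r=\lfloor|x|/3\rfloor$. The variable
$J^{\Lambda(x,r)}(x)$ depends only on the marked points in $x+F_{r+1}$, a set
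disjoint from $F_r$. It is thus $\cG_{\Lambda(0,r)}$-measurable, and by
\eqref{eq:Jbox} it is orthogonal to $J^{\Lambda(0,r)}(0)$. Now \eqref{eq:approx}
gives $|c_R(x)|\le Ce^{-r^{1/6}}\le Ce^{-|x|^{1/7}}$.
\end{proof}

\subsection{The total covariance}

\begin{proof}[Proof of Proposition~\ref{prp:sum}]
Let $R$ be large, $v=R^{-3}$, and let $N,B,Z$ be as in \eqref{eq:Z} for
$\Lambda=F_R$. By \eqref{eq:J}, the integral of the current is the total
displacement:
\[
\int J^R(x)\,\dd x=\sum_{\bi\in Q_{F_R}}\big(Y^{F_R}_t(\bi)-y_0(\bi)\big)
=B+\sum_{\bi\in Q_{F_R}}A_t(\bi),
\]
where $A$ is the reflection term. The last sum is bounded by $2RN+|B|\in L^2$. It
is even under time reversal by \eqref{eq:occ}, whereas $J^R(0)$ is odd. By
reversibility given $\cG_{F_R}$ the two are orthogonal, so
\begin{equation}\label{eq:JB}
\int c_R(x)\,\dd x=\EE[J^R(0)\,B].
\end{equation}

Let $J^{R,v}$ be the current of $Y^{F_R,v}$. We compute the mean of $J^{R,v}(0)$ in
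two ways. First, $J^R(0)$ is centred and bounded in $L^2$, so \eqref{eq:CM} and
Lemma~\ref{lem:Z} give
\begin{equation}\label{eq:response}
\EE[J^{R,v}(0)]=\EE[J^R(0)Z]=v\,\EE[J^R(0)\,B]+O(R^{-4}).
\end{equation}

Second, we pass to the moving frame. Let $(X,X')$ be the pair of
Theorem~\ref{thm:local}(b) with $r=R$, and let $x_v=(0,-vt)$. Then
$h(Y^{F_R,v}_t,0)=h(X'_t,x_v)$. If $X$ and $X'$ agree on $F_{R/2}$, this equals
$h(X_t,x_v)$, and so
\[
J^{R,v}(0)=h(y_0,0)-h(X_t,x_v)=J^R(x_v)+\omega\big(\{0\}\times(-vt,0]\big).
\]
The right-hand side has mean $vt/\pi$, by \eqref{eq:Jbox} and \ref{P1}. Whether or
not agreement holds, it differs from $J^{R,v}(0)$ by at most $3N$. By
Theorem~\ref{thm:local} and Cauchy--Schwarz,
\begin{equation}\label{eq:frame}
\EE[J^{R,v}(0)]=\frac{vt}\pi+O\big(R^2e^{-R^{1/5}/2}\big).
\end{equation}
Compare \eqref{eq:response} with \eqref{eq:frame}, divide by $v=R^{-3}$, and use
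\eqref{eq:JB}.
\end{proof}

\appendix
\section{Reflecting Brownian motion in a polyhedron}\label{app}

\begin{proof}[Proof of Proposition~\ref{prp:RBM}]
In a bounded Lipschitz domain, the diffusion generated by half the Neumann
Laplacian is symmetric with respect to Lebesgue measure. By \cite{BH}, it solves
the Skorokhod problem with normal reflection driven by a Brownian motion; see also
\cite[Section~2]{BCP}. By pathwise uniqueness, when started uniformly in $\cD$ it
has the law of $Y$. So $Y$ is stationary and reversible. In particular, $Y$ is
almost surely in the interior of $\cD$ at all rational times and at
Lebesgue-almost all times.

Next, almost surely no two constraints vanish at the same time. This is known
\cite{Lep}, and we recall the short argument. Let $\cH'\subset\cH$ consist of at
least two constraints with a common zero $y^*$, and let $\Pi$ be the orthogonal
projection onto the span of their normals. Its rank $d'$ is at least $2$, since the
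constraints are distinct and $\cD$ has non-empty interior. Let $U$ be the squared
Euclidean norm of $\Pi(Y-y^*)$. For $H\in\cH'$ we have
$\Pi(Y-y^*)\cdot\bfn_H\,\dd\ell^H=g_H(Y)\,\dd\ell^H=0$. Hence, from a rational time
$q$ until a constraint outside $\cH'$ first vanishes, It\^o's formula gives
\[
\dd U_s=2\,\Pi(Y_s-y^*)\cdot\dd W_s+d'\,\dd s .
\]
On this interval $U$ is a squared Bessel process of dimension $d'\ge2$ with
$U_q>0$, so it does not reach $0$ \cite[Chapter~XI, \S1]{RY}. If exactly the
constraints of $\cH'$ vanished at some time $s>0$, a rational $q<s$ close enough to
$s$ would contradict this.

Finally, integrate $\ic\{g_H(Y)=0\}$ against
$\dd g_H(Y)=\bfn_H\cdot\dd W+\sum_{H'}\bfn_H\cdot\bfn_{H'}\,\dd\ell^{H'}$. The
stochastic integral has zero quadratic variation, and the terms with $H'\ne H$
vanish by the previous paragraph. What remains is $\ell^H$. Since
$\langle g_H(Y)\rangle_t=t$, formula \eqref{eq:occ} follows from
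\eqref{eq:loctime}.
\end{proof}

\section*{Statement of AI usage}
This paper, including its proofs, was written by an AI model.

\end{document}
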